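# A short proof, and a correction, of the tail asymptotics for differences of chi-type processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin, Hashorva, Ji and Ling gave the tail asymptotics of the supremum of $|X(t)|^\kappa-|Y(t)|^\kappa$, where $X$ and $Y$ are independent stationary Gaussian vector processes. We give a short direct proof, based on dominated convergence, a pathwise bound and a decomposition at the last exceedance. We also show that their statement is false for some parameters with $\kappa<1$, because its constant vanishes. We prove the limit formula for all parameters and determine exactly when the constant is positive.

## 1. The result

Let $m\ge1$, $k\ge0$, $\kappa>0$ and $\alpha\in(0,2]$. Let $X_1,\dots,X_{m+k}$ be independent centred stationary Gaussian processes with continuous paths and unit variance. Assume that their correlation functions satisfy
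$$
r_i(t)=1-C_i|t|^\alpha+o(|t|^\alpha)\quad(t\to0),\qquad r_i(t)<1\quad(t\ne0),\tag{1}
$$
with $C_i>0$. Put $X=(X_1,\dots,X_m)$, $Y=(X_{m+1},\dots,X_{m+k})$ and
$$
\zeta(t)=|X(t)|^\kappa-|Y(t)|^\kappa,\qquad \tau=\max(1,\,2/\kappa-1).
$$

The limiting process is built from the following independent objects:

- $B=(B_X,B_Y)=(\sqrt{2C_i}\,Z_i)_{i\le m+k}$, with values in $\mathbb R^m\times\mathbb R^k$, where the $Z_i$ are independent standard fractional Brownian motions of Hurst index $\alpha/2$;
- uniformly distributed unit vectors $\theta\in\mathbb R^m$ and $\theta'\in\mathbb R^k$;
- a Gamma$(k/\kappa,1)$ variable $W$ and a unit exponential variable $\mathcal E$.

Define
$$
L_1(t)=\langle\theta,B_X(t)\rangle-t^\alpha\sum_{i\le m}C_i\theta_i^2,\qquad
L_2(t)=W-\big|W^{1/\kappa}\theta'+\kappa^{-1/\kappa}B_Y(t)\big|^\kappa,
$$
with $L_2=0$ if $k=0$, and set
$$
\xi=\mathbf 1_{\kappa\ge1}L_1+\mathbf 1_{\kappa\le1}L_2,\qquad \eta=\mathcal E+\xi,\qquad
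h(a)=\frac1a\,\mathbb P\Big(\sup_{j\ge1}\eta(aj)\le0\Big).
$$
Expanding the squared norm in $L_2$ shows that $\eta$ is the process $\eta^{(\kappa)}_{m,k}$ of [3].

**Theorem.** *The limit $H=\lim_{a\downarrow0}h(a)$ exists and is finite, and for every $T>0$,*
$$
\lim_{u\to\infty}\frac{\mathbb P\big(\sup_{[0,T]}\zeta>u\big)}{T\,u^{2\tau/(\alpha\kappa)}\,\mathbb P(\zeta(0)>u)}=H.\tag{2}
$$
*Moreover, $H>0$ if and only if*
$$
\kappa\ge1,\qquad\text{or}\qquad \alpha k>2,\qquad\text{or}\qquad(\alpha,k)=(2,1).\tag{P}
$$

The main result of [3], Theorem 2.1, asserts (2) with $0<H<\infty$ for all parameters. We therefore prove that assertion, with its original hypotheses and constant, in every case where it is true, and we disprove it in the remaining cases.

### Previous work

Pickands [10] treated Gaussian processes, and Albin and Choi [2] gave a direct proof of his theorem. Chi-processes ($k=0$) are treated by Albin [1] and Piterbarg [11], and products of two Gaussian processes by Zhdanov [15].

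Piterbarg [13], Zhdanov and Piterbarg [16], and Bai [4] treat homogeneous functions of Gaussian vector processes by the double-sum method, under regularity conditions. For instance, [4] requires two derivatives near the maximisers on the sphere. This fails here when $k\ge1$ and $\kappa<2$.

The only treatment I know of the general statement is [3]. It verifies the hypotheses of Albin's general theorem [1, Theorem 1] using four ingredients:

1. tail and density asymptotics for Gaussian chaos;
2. a conditional limit theorem based on Berman [5];
3. a two-point estimate adapted from [1];
4. a quantitative increment estimate, proved in three separate cases in a long appendix.

### What is new

**A simpler proof.** We use neither Albin's theorem nor any of these four results, and there is no double sum. One limit, Lemma 1, gives the marginal normalisation, the conditional limit, the discretisation error and the finiteness of $H$, for all $\kappa$ at once. The only imported estimates are the textbook ones of Fernique and Kolmogorov, stated in Section 2.

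**The case $\kappa<1$.** The proof of Lemma 3.3 in [3] (arXiv numbering) has a gap in this case. It bounds a Gaussian tail by $K_pt^{-\alpha p/2}$, uniformly in $u$. But that tail is evaluated at a point of order $u^{(1-\tau)/\kappa}t^{\alpha/2}$, which tends to zero as $u\to\infty$ when $\kappa<1$. Lemma 2 below supplies a valid argument under (P), and Section 6 shows that (P) is necessary.

Here is a counterexample that can be checked independently of the rest of this paper. Take $m=k=1$, $r_i(t)=e^{-|t|}$ and $\kappa=1/2$. Put $v=u^2$, so that $u^{2\tau/(\alpha\kappa)}=v^6$. For large $v$,
$$
\mathbb P(\zeta(0)>u)\ge\mathbb P(|X(0)|>v+1/v)\,\mathbb P(|Y(0)|\le v^{-3}/9)\ge c\,v^{-3}\,\mathbb P(|X(0)|>v).
$$
A positive limit in (2) would therefore give $\mathbb P(\sup_{[0,T]}|X|>v)\ge c\,v^3\,\mathbb P(|X(0)|>v)$. By Pickands' theorem, the left side is only $O\big(v^2\,\mathbb P(|X(0)|>v)\big)$.

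**Borrowed ideas.** Lemma 1 is a version of Pickands' lemma [10, 11]. Working on a grid and conditioning on a single exceedance follows [1, 2]. Comparing discrete and continuous local constants is a device of Piterbarg; see [12]. Lemma 2 is an anticlustering condition of the kind used by Davis and Hsing [7]. The recurrence in Section 6 is of the type established by Conze [6] and Schmidt [14], and we prove it directly.

## 2. Preliminaries

The letters $c,C$ denote positive constants independent of $u$, and $u$ is always large. If $k=0$, all vectors in $\mathbb R^k$ are zero and integrals over $\mathbb R^k$ are omitted.

### Regression on time zero

Let $R_X(s)$ and $R_Y(s)$ be the diagonal matrices of the correlations $r_i(s)$, and write
$$
X(s)=R_X(s)X(0)+\Delta_X(s),\qquad Y(s)=R_Y(s)Y(0)+\Delta_Y(s).
$$
The Gaussian process $\Delta=(\Delta_X,\Delta_Y)$ is independent of $(X(0),Y(0))$. The equality $r_i(s)=-1$ would force $r_i(2s)=1$, so (1) and compactness give
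$$
|r_i(s)|\le1-cs^\alpha,\qquad 0\le s\le T.\tag{3}
$$

We use two standard facts. Fix $A>0$, and consider all continuous centred Gaussian processes $G$ on $[0,1]$ with $G(0)=0$ and $\mathbb E(G(t)-G(t'))^2\le A|t-t'|^\alpha$.

- They satisfy $\mathbb P(\sup|G|\ge z)\le Ce^{-cz^2}$ for $z\ge0$, with $c,C$ depending only on $A$ and $\alpha$ (Fernique's inequality; see [9, Lemma 12.2.1]).
- Their laws are tight in $C[0,1]$ (Kolmogorov's criterion; see [8]).

Regression decreases variances, so $\mathbb E|\Delta(s)-\Delta(s')|^2\le C|s-s'|^\alpha$ for all $s,s'\ge0$. Both facts therefore apply to the coordinates of $\delta^{-\alpha/2}\Delta(\delta\,\cdot)$, uniformly in $\delta>0$. The covariance of the $i$th coordinate is
$$
\delta^{-\alpha}\big[r_i(\delta|t-t'|)-r_i(\delta t)r_i(\delta t')\big]\longrightarrow C_i\big(t^\alpha+t'^\alpha-|t-t'|^\alpha\big)\qquad(\delta\downarrow0).
$$
Writing $\Rightarrow$ for weak convergence in the locally uniform topology, we obtain
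$$
\mathbb P\Big(\sup_{s\le\delta}|\Delta(s)|\ge z\delta^{\alpha/2}\Big)\le Ce^{-cz^2}\qquad(\delta>0,\ z\ge0),\tag{4}
$$
$$
\delta^{-\alpha/2}\Delta(\delta\,\cdot)\Rightarrow B\qquad(\delta\downarrow0).\tag{5}
$$

### Scales

Put
$$
v=u^{1/\kappa},\qquad \sigma=\min(1,v^{1-2/\kappa}),\qquad q=u^{-2\tau/(\alpha\kappa)}.
$$
Then $q^{\alpha/2}=\min(1/v,\sigma)$. We measure $|X|-v$ in units of $1/v$, $Y$ in units of $\sigma$, and time in units of $q$. Solving $\zeta(s)>u$ for $|X(s)|$ gives
$$
\zeta(s)>u\iff v\big(|X(s)|-v\big)>g_u\big(|Y(s)|/\sigma\big),\tag{6}
$$
where
$$
g_u(z)=v^2\Big[\big(1+(\sigma z/v)^\kappa\big)^{1/\kappa}-1\Big]\ge0.
$$
Since $(\sigma/v)^\kappa=v^{-\max(2,\kappa)}$, the functions $g_u$ converge locally uniformly to $g(z)=\mathbf 1_{\kappa\le2}\,z^\kappa/\kappa$. If $\kappa<2$ and $v\ge1$, then also
$$
g_u(z)\ge v^2\big(\sqrt{1+z^\kappa/v^2}-1\big)\ge\sqrt{1+z^\kappa}-1\ge z^{\kappa/2}-1.\tag{7}
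$$

Finally, for $K\subset[0,\infty)$ write
$$
A_K=\{\zeta(qt)>u\text{ for some }t\in K\},\qquad p=\mathbb P(\zeta(0)>u),\qquad \mathbb P_0=\mathbb P(\,\cdot\mid\zeta(0)>u).
$$

## 3. The local limit

Define $x,y,\theta$ by
$$
X(0)=(v+x/v)\,\theta,\qquad \theta=X(0)/|X(0)|,\qquad Y(0)=\sigma y.
$$
Then $x,y,\theta,\Delta$ are independent, and $\theta$ is uniform on the sphere.

**Lemma 1.** *For every nonempty compact $K\subset[0,\infty)$,*
$$
\mathbb P(A_K)/p\longrightarrow\mathcal H(K):=\mathbb E\exp\Big(\sup_K\xi\Big)<\infty\qquad(u\to\infty).
$$
*Moreover, $(x,y)$ is tight under $\mathbb P_0$ as $u\to\infty$.*

**Proof.** The density of $(x,y)$ is $\gamma_uf_u$, where $\gamma_u$ is a constant and
$$
f_u(x,y)=\mathbf 1_{x>-v^2}\,(1+x/v^2)^{m-1}\exp\Big(-x-\frac{x^2}{2v^2}-\frac{\sigma^2|y|^2}{2}\Big).
$$
Let $\varphi(y)=1$ if $\kappa<2$, and $\varphi(y)=e^{-|y|^2/2}$ otherwise. Then $f_u\to e^{-x}\varphi(y)$ pointwise, and $f_u\le e^{-x+|x|/2}\varphi(y)$ once $v^2\ge2m$. We apply dominated convergence to
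$$
\mathbb P(A_K)/\gamma_u=\iint\mathbb P(A_K\mid x,y)\,f_u(x,y)\,dx\,dy.\tag{8}
$$

*Convergence.* Fix $x$ and $y$. We have $X(qt)=v\theta+z_u(t)/v$, where
$$
z_u(t)=xR_X(qt)\theta-v^2\big(I-R_X(qt)\big)\theta+v\Delta_X(qt).
$$
Also, $v(|v\theta+z/v|-v)\to\langle\theta,z\rangle$ uniformly in $\theta$ and bounded $z$. The factor $vq^{\alpha/2}$ equals $1$ if $\kappa\ge1$ and tends to $0$ otherwise. The factor $q^{\alpha/2}/\sigma$ equals $1$ if $\kappa\le1$ and tends to $0$ otherwise. Hence (1) and (5) give, jointly,
$$
v\big(|X(q\,\cdot)|-v\big)\Rightarrow x+\mathbf 1_{\kappa\ge1}L_1,\qquad Y(q\,\cdot)/\sigma\Rightarrow y+\mathbf 1_{\kappa\le1}B_Y.
$$
By (6), for each $y$ and all but countably many $x$,
$$
\mathbb P(A_K\mid x,y)\to\mathbb P\Big(x+\sup_K\xi_y>g(|y|)\Big),
$$
where
$$
\xi_y=\mathbf 1_{\kappa\ge1}L_1+\mathbf 1_{\kappa\le1}\big(|y|^\kappa-|y+B_Y|^\kappa\big)/\kappa.
$$

*Domination.* Let $K\subset[0,S]$ and $M=q^{-\alpha/2}\sup_{s\le Sq}|\Delta(s)|$. For large $u$, every $r_i$ exceeds $1/2$ on $[0,Sq]$. The triangle inequality then gives, for $t\le S$,
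$$
v\big(|X(qt)|-v\big)\le x+M,\qquad |Y(qt)|/\sigma\ge|y|/2-M.
$$
By (6) and (7), on $A_K\cap\{M\le n\}$ the point $(x,y)$ lies in
$$
D_n=\big\{x\ge-n,\ \ |y|\le2n+2(x+n+1)^{2/\kappa}\big\},
$$
where the condition on $y$ is dropped if $\kappa\ge2$. Split according to $n-1\le M<n$ and use (4). The integrand in (8) is then at most
$$
C\sum_{n\ge1}e^{-cn^2}\,\mathbf 1_{D_n}(x,y)\,e^{-x+|x|/2}\varphi(y).
$$
This function does not depend on $u$. Substituting $x'=x+n$ in the $n$th term shows that its integral is at most $C\sum_n e^{-cn^2}n^ke^{3n/2}<\infty$.

*The limit.* Passing to the limit in (8) and integrating over $x$, we get
$$
\mathbb P(A_K)/\gamma_u\to\int\varphi(y)e^{-g(|y|)}\,\mathbb E\exp\Big(\sup_K\xi_y\Big)\,dy<\infty.
$$
For $K=\{0\}$ this says $p/\gamma_u\to J:=\int\varphi(y)e^{-g(|y|)}dy\in(0,\infty)$. Thus $\mathbb P(A_K)/p\to\mathbb E\exp(\sup_K\xi_y)$, where $y$ is now an independent random vector with density $\varphi(y)e^{-g(|y|)}/J$.

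If $\kappa>1$, then $\xi_y=L_1=\xi$. If $\kappa\le1$, the density of $y$ is proportional to $e^{-|y|^\kappa/\kappa}$. Then $y$ has the law of $(\kappa W)^{1/\kappa}\theta'$, so $\xi_y$ again has the law of $\xi$.

Finally, the density of $(x,y)$ under $\mathbb P_0$ is $\gamma_u/p$ times the integrand in (8) for $K=\{0\}$. It is bounded by a fixed integrable function, which proves tightness. ∎

Since $\xi(0)=0$, subtracting two instances of the lemma gives the conditional limit that we need:
$$
\mathbb P_0(A_K^c)=\frac{\mathbb P(A_{K\cup\{0\}})-\mathbb P(A_K)}{p}\longrightarrow\mathbb E\big(1-e^{\sup_K\xi}\big)_+=\mathbb P\Big(\sup_K\eta\le0\Big).\tag{9}
$$

## 4. No late returns

Put $\ell=T/q$ and
$$
\rho_u(a,N)=\mathbb P_0\big(\zeta(aqj)>u\text{ for some integer }j\in[N,\ell/a]\big).
$$

**Lemma 2.** *If (P) holds, then $\lim_{N\to\infty}\limsup_{u\to\infty}\rho_u(a,N)=0$ for every $a>0$.*

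**Proof.** The law of $\Delta$ is the same under $\mathbb P_0$ as under $\mathbb P$. Put
$$
\delta=v^{-2/\alpha},\qquad M^*=\sup_{t\ge0}\frac{v|\Delta(\delta t)|}{1+t^{3\alpha/4}}.
$$
By (4), $\mathbb E\sup_{t\le2^i}v|\Delta(\delta t)|\le C2^{i\alpha/2}$. Summing over dyadic intervals gives $\mathbb EM^*\le C\sum_{i\ge0}2^{-i\alpha/4}$, uniformly in $u$. Given $\varepsilon>0$, this bound and Lemma 1 let us choose $b$ such that the event
$$
\Omega_b=\{0<x\le b,\ |y|\le b,\ M^*\le b\}
$$
has $\mathbb P_0$-probability at least $1-\varepsilon$ for all large $u$.

On $\Omega_b$, (3) gives
$$
v\big(|X(\delta t)|-v\big)\le b-ct^\alpha+b(1+t^{3\alpha/4}),\qquad 0\le\delta t\le T.
$$
For some constant $b_1$, the right side is at most $b_1$ for all $t$ and is negative for $t>b_1$. By (6), on $\Omega_b$ every $s\in[0,T]$ with $\zeta(s)>u$ satisfies
$$
s\le b_1\delta\qquad\text{and}\qquad g_u\big(|Y(s)|/\sigma\big)\le b_1.\tag{10}
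$$

If $\kappa\ge1$, then $\delta=q$. Hence $\rho_u(a,N)\le\varepsilon$ as soon as $aN>b_1$, and we are done.

If $\kappa<1$, then $\sigma=q^{\alpha/2}$. By (7) and (10), every such $s$ also satisfies
$$
|\Delta_Y(s)|\le|Y(s)|+|Y(0)|\le b_2\,q^{\alpha/2}\tag{11}
$$
for a constant $b_2$. Condition (P) leaves two cases.

*Case $\alpha k>2$.* The $k$ coordinates of $\Delta_Y(s)$ are independent Gaussian variables with variances $1-r_i(s)^2\ge cs^\alpha$. So (11) has probability at most $C(aj)^{-\alpha k/2}$ at $s=aqj$. Therefore
$$
\rho_u(a,N)\le\varepsilon+C\sum_{j\ge N}(aj)^{-\alpha k/2},
$$
and the sum tends to $0$ as $N\to\infty$.

*Case $(\alpha,k)=(2,1)$.* Here $\mathbb E|Y(s)-Y(s')|\le C|s-s'|$. By monotone convergence along dyadic partitions, $Y$ has finite expected variation on $[0,1]$. Its paths are therefore differentiable almost everywhere. By Fubini's theorem and stationarity, the right derivative $Y'(0)$ exists almost surely.

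By (1), $Y'(0)$ has law $N(0,2C_{m+1})$, and $\Delta_Y(s)/s\to Y'(0)$ almost surely as $s\downarrow0$. If (10) and (11) hold at some $s\ge aqN$, then
$$
\inf_{0<s\le b_1\delta}|\Delta_Y(s)|/s\le b_2/(aN).
$$
Since $\delta\to0$, it follows that
$$
\limsup_{u\to\infty}\rho_u(a,N)\le\varepsilon+\mathbb P\big(|Y'(0)|\le b_2/(aN)\big),
$$
and the last probability tends to $0$ as $N\to\infty$. ∎

## 5. Proof of the theorem under (P)

**Step 1: the grid.** Fix $a>0$ and put $n=\lfloor\ell/a\rfloor$. Let $\pi_u(i)=\mathbb P_0(A^c_{\{a,2a,\dots,ia\}})$, with $\pi_u(0)=1$. Decomposing at the last exceedance on the grid and using stationarity gives
$$
\mathbb P(A_{[0,\ell]\cap a\mathbb Z})=p\sum_{i=0}^n\pi_u(i).
$$
For $N\le i\le n$ we have
$$
\pi_u(N)-\rho_u(a,N)\le\pi_u(i)\le\pi_u(N).
$$
By (9), $\lim_{N\to\infty}\lim_{u\to\infty}\pi_u(N)=a\,h(a)$. Since $n/\ell\to1/a$, Lemma 2 yields
$$
\frac{\mathbb P(A_{[0,\ell]\cap a\mathbb Z})}{\ell p}\longrightarrow h(a).\tag{12}
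$$
The upper bound in (12) does not use Lemma 2.

**Step 2: removing the grid.** Let $a\le1$ and $d=a\lfloor1/a\rfloor\in[1/2,1]$. Consider the intervals $[id,id+1]$, $i=0,1,\dots$, that are contained in $[0,\ell]$. There are at most $2\ell$ of them, they start at grid points, and they cover $[0,\ell-1]$.

Suppose there is an exceedance in $[0,\ell]$ but none on its grid. Then either $[\ell-1,\ell]$ contains an exceedance, or one of these intervals contains an exceedance but has none at its own grid points. By stationarity,
$$
0\le\mathbb P(A_{[0,\ell]})-\mathbb P(A_{[0,\ell]\cap a\mathbb Z})\le\mathbb P(A_{[0,1]})+2\ell\big[\mathbb P(A_{[0,1]})-\mathbb P(A_{[0,1]\cap a\mathbb Z})\big].
$$
The ratio in (2) is $Q_u=\mathbb P(A_{[0,\ell]})/(\ell p)$. Lemma 1 and (12) give
$$
h(a)\le\liminf_{u\to\infty}Q_u\le\limsup_{u\to\infty}Q_u\le h(a)+2\big[\mathcal H([0,1])-\mathcal H([0,1]\cap a\mathbb Z)\big]<\infty.
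$$
As $a\downarrow0$, the bracket tends to $0$ by continuity of $\xi$ and dominated convergence. Hence $\lim_{u\to\infty}Q_u$ and $\lim_{a\downarrow0}h(a)$ both exist, and they are finite and equal. This proves (2).

**Step 3: positivity.** By (2) and (12), $H\ge h(a)$ for every $a>0$. By Lemma 2, there is an integer $N\ge1$ with $\limsup_u\rho_u(1,N)\le1/2$. Applying (9) to $K=\{N,2N,\dots,iN\}$ gives
$$
\mathbb P\Big(\max_{1\le j\le i}\eta(Nj)\le0\Big)\ge\frac12\qquad\text{for every }i.
$$
Thus $H\ge h(N)\ge1/(2N)>0$. ∎

## 6. The remaining parameters

This section is needed only for the parameters at which the statement of [3] is false.

**Lemma 3.** *If (P) fails, then $h(a)=0$ for every $a>0$.*

Given this lemma, the lower bound in (12) is trivial. Steps 1 and 2 then apply without Lemma 2 and prove (2) with $H=0$, which completes the proof of the theorem.

**Proof.** Here $\kappa<1$, so $\eta=\mathcal E+L_2$. If $k=0$, then $\eta=\mathcal E>0$ and the claim follows.

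Otherwise $\alpha<2$ and $\alpha k\le2$. Almost surely, $\eta(t)>0$ whenever $B_Y(t)$ lies in a certain neighbourhood of $0$, which depends only on $\mathcal E,W,\theta'$. It therefore suffices to show that $S_j=B_Y(aj)$ satisfies $\inf_{j\ge1}|S_j|=0$ almost surely.

Extend $S$ to $j\in\mathbb Z$ using two-sided fractional Brownian motions. Fix $\varepsilon>0$ and let
$$
F_i=\{|S_j-S_i|\ge\varepsilon\text{ for all }j>i\}.
$$
We must show that $\mathbb P(F_0)=0$.

The points $S_i$ for which $F_i$ occurs are $\varepsilon$-separated. For $n\ge1$, the ball of radius $n^{\alpha/2}$ about $0$ therefore contains at most $Cn^{\alpha k/2}\le Cn$ of them. Taking expectations and using stationarity of increments, we get
$$
C\ge\frac1n\sum_{i\ge1}\mathbb P\big(F_i,\ |S_i|\le n^{\alpha/2}\big)=\int_0^\infty\mathbb P\big(F_0,\ |S_{-\lceil nt\rceil}|\le n^{\alpha/2}\big)\,dt.\tag{13}
$$

Fix $t>0$. The Gaussian vector $n^{-\alpha/2}S_{-\lceil nt\rceil}$ converges in law to $B_Y(at)$. Its covariance with any fixed $S_j$ is $O(n^{-\alpha/2}+n^{\alpha/2-1})$, which tends to $0$ because $\alpha<2$. It is thus asymptotically independent of $(S_1,\dots,S_l)$ for every $l$.

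The event $F_0$ is the decreasing limit of the events $\{\min_{1\le j\le l}|S_j|\ge\varepsilon\}$, whose boundaries have probability zero. Hence the integrand in (13) tends to $\mathbb P(F_0)\,\mathbb P(|B_Y(at)|\le1)$. By Fatou's lemma,
$$
\int_0^\infty\mathbb P(F_0)\,\mathbb P(|B_Y(at)|\le1)\,dt\le C.
$$
But $\mathbb P(|B_Y(at)|\le1)\ge ct^{-\alpha k/2}\ge c/t$ for $t\ge1$. Therefore $\mathbb P(F_0)=0$. ∎

**Remark.** For $k=0$ and $\kappa<1$, the correct asymptotics follow from the case $\kappa=1$ at level $u^{1/\kappa}$. In the other cases where (P) fails, the theorem shows that the normalisation in [3] is of too large an order. We do not determine the exact order there.

## References

1. J. M. P. Albin, On extremal theory for stationary processes, *Ann. Probab.* 18 (1990), 92–128.
2. J. M. P. Albin and H. Choi, A new proof of an old result by Pickands, *Electron. Commun. Probab.* 15 (2010), 339–345.
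3. P. Albin, E. Hashorva, L. Ji and C. Ling, Extremes and limit theorems for difference of chi-type processes, *ESAIM Probab. Stat.* 20 (2016), 349–366; arXiv:1508.02758.
4. L. Bai, Extremes of Gaussian chaos processes with trend, arXiv:1807.00520.
5. S. M. Berman, Sojourns and extremes of stationary processes, *Ann. Probab.* 10 (1982), 1–46.
6. J.-P. Conze, Sur un critère de récurrence en dimension 2 pour les marches stationnaires, applications, *Ergodic Theory Dynam. Systems* 19 (1999), 1233–1245.
7. R. A. Davis and T. Hsing, Point process and partial sum convergence for weakly dependent random variables with infinite variance, *Ann. Probab.* 23 (1995), 879–917.
8. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
9. M. R. Leadbetter, G. Lindgren and H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes*, Springer, 1983.
10. J. Pickands III, Upcrossing probabilities for stationary Gaussian processes, *Trans. Amer. Math. Soc.* 145 (1969), 51–73.
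11. V. I. Piterbarg, *Asymptotic Methods in the Theory of Gaussian Processes and Fields*, Amer. Math. Soc., 1996.
12. V. I. Piterbarg, Discrete and continuous time extremes of Gaussian processes, *Extremes* 7 (2004), 161–177.
13. V. I. Piterbarg, High extrema of Gaussian chaos processes, *Extremes* 19 (2016), 253–272.
14. K. Schmidt, On joint recurrence, *C. R. Acad. Sci. Paris Sér. I Math.* 327 (1998), 837–842.
15. A. I. Zhdanov, On probability of high extremes for product of two Gaussian stationary processes, *Theory Probab. Appl.* 60 (2016), 520–527.
16. A. I. Zhdanov and V. I. Piterbarg, High extremes of Gaussian chaos processes: a discrete time approximation approach, *Theory Probab. Appl.* 63 (2018), 1–21.
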